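\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}\newcommand{\B}{\mathbb B}\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}\newcommand{\cQ}{\mathcal Q}\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}\newcommand{\fq}{\mathfrak q}\newcommand{\fh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}\newcommand{\pv}{\mathrm{p.v.}\!}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spec}{spec}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
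\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp Bounds and Limit Laws for Spectral Shift Functions]{Sharp Bounds and Limit Laws for Spectral Shift Functions of Multi-Dimensional Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the spectral shift function $\xi$ of two Schr\"odinger operators in dimension $d\geq2$ which differ by a compactly supported potential. For general electric and magnetic backgrounds, and uniformly in the domain, we prove that $\exp(c|\xi|^{1/(d-1)}\ln(1+|\xi|))$ is locally integrable. This is optimal up to the value of $c$.

For nonnegative perturbations of the Laplacian on $(-j,j)^d$, we show that at almost every positive energy the running maximum of the spectral shift functions is asymptotic to an explicit multiple of $(\ln j/\ln\ln j)^{d-1}$. This answers a question of Kirsch and, for $d\geq 3$, disproves a conjecture of Hundertmark, Killip, Nakamura, Stollmann, and Veseli\'c. We also obtain infinite volume limits in distribution. For periodic boundary conditions the limit is the integer-valued integrand in the Gesztesy--Makarov--Pushnitski formula.
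\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Finite-volume spectral shift functions converge weakly in the infinite volume limit, but not pointwise. This paper is about the oscillations that weak convergence averages out. We determine how large they can be and, on cubes, how they are distributed.

We first review what is known. Let $H_R^{(0)}$ be the Dirichlet Laplacian $-\Delta$ on $(-R,R)^d$, let $H_R=H_R^{(0)}+V$ with $V$ bounded and compactly supported, and let
\begin{equation}\label{1.1}
\xi_R(\lambda)=N\big(\lambda;H_R^{(0)}\big)-N(\lambda;H_R)
\end{equation}
be the difference of the eigenvalue counting functions. Vague convergence of $\xi_R(\lambda)d\lambda$ to the infinite-volume measure $\xi(\lambda)d\lambda$ was proved by Geisler, Kostrykin, and Schrader \cite{GKS95} for $d=3$, and by Hislop and M\"uller \cite{HM10} for all $d$ and $V\geq0$. Borovyk and Makarov \cite{BM12} treated the half-line, where they also obtained Ces\`aro convergence in $R$. Gesztesy and Nichols \cite{GN12a}, \cite{GN12b} proved weak convergence, for larger classes of potentials and boundary conditions (see also \cite{CINP22}). They pointed out that a.e.\ convergence is impossible, since $\xi_R$ is integer-valued.

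For $d\geq2$, even boundedness is in question. In 1987, Kirsch \cite{Ki87} showed for $V\geq0$, $V\neq0$, that $\sup_{R>0}\xi_R(\lambda)=\infty$ for every $\lambda>0$, and that
\begin{equation}\label{1.2}
\sup_{j\in\N}\xi_j(\lambda)=\infty
\end{equation}
on a countable dense set of positive energies. He went on to ask whether $\xi_j(\lambda)$ stays bounded at the remaining energies, and obtained a positive result for a.e.\ $\lambda$ when $V$ is multiplied by $j^{-k}$, $k>d+1$ (see \cite{Ki89} and the account in \cite[Sect.\ 1]{HM10}). The lack of a.e.\ bounds for fixed $V$ is also an obstacle in the study of Fermi gases, see \cite[Sect.\ 2]{GKMO16}.

For general backgrounds, the best bound we are aware of is due to Hundertmark, Killip, Nakamura, Stollmann, and Veseli\'c \cite{HKNSV06}. They proved that the singular values of $e^{-H}-e^{-H^{(0)}}$ satisfy $s_k\leq C\exp(-ck^{\alpha})$ with $\alpha=1/d$, uniformly in the volume, and deduced a bound of the form
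\begin{equation}\label{1.3}
\int_{-\infty}^E\big[\exp\big(c|\xi(\lambda)|^{\alpha}\big)-1\big]d\lambda\leq C.
\end{equation}
Perturbations of Landau Hamiltonians (cf.\ Raikov and Warzel \cite{RW02}) exclude $\alpha>2/d$ in even dimensions. The range $1/d<\alpha\leq 2/d$ was left open in \cite{HKNSV06}, where the singular value bound was conjectured to hold with $\alpha=2/d$.

After some preliminaries in Section \ref{s2}, we prove three results. In Section \ref{s3} we show, under the hypotheses of \cite{HKNSV06} and uniformly in the domain, that
\begin{equation}\label{1.4}
\int_{-\infty}^E\big[\exp\big(c|\xi(\lambda)|^{1/(d-1)}\ln(1+|\xi(\lambda)|)\big)-1\big]d\lambda\leq C
\end{equation}
(Theorem \ref{t3.4}).

In Section \ref{s4} we answer Kirsch's question in the negative and find the exact rate of divergence. If $V\geq0$, $V\neq0$, then for a.e.\ $\lambda>0$,
\begin{equation}\label{1.5}
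\max_{j\leq N}\xi_j(\lambda)\sim\frac{b}{4^{d-1}(d-1)!}\Big(\frac{\ln N}{\ln\ln N}\Big)^{d-1}\quad\text{as } N\to\infty
\end{equation}
(Theorem \ref{t4.2}). Here $b=2^{d-2}+2^{\lfloor d/2\rfloor-1}$ for Dirichlet and Neumann boundary conditions, and $b=2^d$ for periodic ones. Thus the constant is independent of $V$ and $\lambda$ but, unlike the weak limit, depends on the boundary condition. It follows that both the power and the logarithm in \eqref{1.4} are optimal, and that the conjecture of \cite{HKNSV06} is false for $d\geq3$.

In Section \ref{s5} we derive a formula for $\xi_R(\lambda)$ in terms of infinite-volume data, for $V$ of arbitrary sign. It is exact with probability tending to one when $R$ or $\lambda$ is chosen at random (Theorem \ref{t5.3}). For periodic boundary conditions it implies, at every $\lambda>0$, that
\begin{equation}\label{1.6}
\lim_{L\to\infty}\frac1L\big|\{R\leq L\,|\,\xi_R(\lambda)=k\}\big|
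=\frac1{2\pi}\big|\{\theta\in(0,2\pi)\,|\,-\mu(\theta;\lambda)=k\}\big|,\quad k\in\Z.
\end{equation}
Here $\mu(\,\cdot\,;\lambda)$ is Pushnitski's invariant \cite{Pu01}, a normalized counting function for the eigenphases of the scattering matrix. The average of $-\mu$ over $\theta$ equals $\xi(\lambda)$, by the formula of Pushnitski \cite{Pu98}, \cite{Pu01} and Gesztesy and Makarov \cite{GM00}. So the integrand in that formula is itself the infinite volume limit of $\xi_R(\lambda)$. Limit laws are also obtained for Dirichlet and Neumann boundary conditions when $d\geq3$. The required facts on lattice points are proved in Appendix \ref{sA}.

As for notation, $d\geq2$ throughout, $\B_r$ is the open ball of radius $r$ about $0$, and $\Sp=\partial\B_1$. We write $|S|$ for the measure of $S$, $\chi_S$ for its characteristic function, and $\|\cdot\|_S$ for the norm of $L^2(S)$. Scalar products are linear in the second argument, and $N(\lambda;T)$ counts the eigenvalues $\leq\lambda$ of $T$. Positive constants $c,C$ may change from line to line.

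\section{Preliminaries on Cubes and Birman--Schwinger Operators}\label{s2}

We shall repeatedly use the following well-known weak-type inequality.

\begin{lemma}\label{l2.1}
For finitely many $\lambda_i\in\R$ and vectors $c_i$ in a Hilbert space,
\[
\Big|\Big\{\lambda\in\R\,\Big|\,\Big\|\sum_i\frac{c_i}{\lambda_i-\lambda}\Big\|>s\Big\}\Big|\leq\frac{14}s\sum_i\|c_i\|,\quad s>0.
\]
\end{lemma}
\begin{proof}
For positive numbers $c_i$ the measure equals $2s^{-1}\sum c_i$ by Boole's identity (cf.\ \cite{Lo46}). Hence it is at most $4s^{-1}\sum|c_i|$ for real $c_i$. In general, let $G$ be a standard Gaussian vector in the real span of the $c_i$. For $x$ in this span, $|\Re(G,x)|\geq\|x\|$ with probability greater than $0.3$, and $\E|\Re(G,x)|\leq\|x\|$. Now apply the scalar bound to the numbers $\Re(G,c_i)$ and take expectations.
\end{proof}

Sections \ref{s4} and \ref{s5} concern the following situation.

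\begin{hypothesis}\label{h2.2}
Let $V\in L^\infty(\R^d)$ be real-valued with compact support. Let $H_R^{(0)}$ be $-\Delta$ on $(-R,R)^d$ with Dirichlet, Neumann, or periodic boundary conditions, let $H_R=H_R^{(0)}+V$, and define $\xi_R$ by \eqref{1.1}.
\end{hypothesis}

We take $R$ so large that the cube contains $\supp V$. Put $v=|V|^{1/2}$, and let $J$ be multiplication by $-1$ where $V<0$ and by $1$ elsewhere. The operators
\[
K_R(\lambda)=v\big(H_R^{(0)}-\lambda\big)^{-1}v,\qquad A(\lambda)+iB(\lambda)=v(-\Delta-\lambda-i0)^{-1}v
\]
are compact in $L^2(\R^d)$, and the self-adjoint operators $A(\lambda)$, $B(\lambda)$ are norm continuous in $\lambda>0$. By the limiting absorption principle and the absence of positive eigenvalues (cf.\ \cite[Ch.\ 6]{Ya10}),
\begin{equation}\label{2.1}
J+A(\lambda)+iB(\lambda)\ \text{ is boundedly invertible for every }\lambda>0.
\end{equation}

For self-adjoint $T$ with $T-J$ compact, let $\ind(T)$ be the index of the Fredholm pair of projections $\big(\chi_{(-\infty,0)}(T),\chi_{(-\infty,0)}(J)\big)$. If $V\geq0$, this is the number of negative eigenvalues of $T$. By homotopy invariance,
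\begin{equation}\label{2.2}
\ind(T')=\ind(T)\ \text{ if }\ \|T'-T\|<\dist(0,\spec(T)).
\end{equation}
The Birman--Schwinger principle (see \cite{GM00}, \cite[Sect.\ 3]{Pu09}) states the following for $\lambda\notin\spec(H_R^{(0)})$: the operator $J+K_R(\lambda)$ is invertible if and only if $\lambda\notin\spec(H_R)$, and then
\begin{equation}\label{2.3}
\xi_R(\lambda)=\ind(J+K_R(\lambda)).
\end{equation}

To write out $K_R$, let $\sigma\in\{0,1\}^d$ denote a parity, and put
\[
e_{p,\sigma}(x)=\prod_{\sigma_i=0}\cos(p_ix_i)\prod_{\sigma_i=1}\sin(p_ix_i),\qquad
F_\sigma(p)=(2\pi)^{-d}(ve_{p,\sigma},\cdot\,)\,ve_{p,\sigma}.
\]
Define $a(\sigma)=(1,\dots,1)-\sigma$ in the Dirichlet case, $a(\sigma)=\sigma$ in the Neumann case, and $a(\sigma)=0$ in the periodic case. We write $m\equiv a$ for $m\in a+2\Z^d$, and we abbreviate
\begin{equation}\label{2.4}
h=\pi/(2R),\qquad y=\lambda/h^2=4\lambda R^2/\pi^2.
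\end{equation}
Then the eigenfunction expansion and the Fourier transform give
\begin{align}
K_R(\lambda)&=\sum_\sigma(2h)^d\sum_{m\equiv a(\sigma)}\frac{F_\sigma(hm)}{h^2|m|^2-\lambda},\label{2.5}\\
A(\lambda)+iB(\lambda)&=\sum_\sigma\int_{\R^d}\frac{F_\sigma(p)\,dp}{|p|^2-\lambda-i0}.\label{2.6}
\end{align}
In both formulas, the energies above $\Lambda>\lambda$ contribute an operator of norm at most $\|V\|_\infty/(\Lambda-\lambda)$. Moreover,
\begin{equation}\label{2.7}
B(\lambda)=\sum_\sigma B_\sigma(\lambda),\qquad B_\sigma(\lambda)=\frac\pi2\lambda^{d/2-1}\int_\Sp F_\sigma(\lambda^{1/2}\omega)\,d\omega\geq0.
\end{equation}

For $a\in\{0,1\}^d$ let $|a|=\sum_ia_i$, and let $r_a(n)$ be the number of $m\equiv a$ with $|m|^2=n$. Then $r_a(n)=0$ unless $n\equiv|a|\pmod4$, and the divisor bound for sums of two squares yields
\begin{equation}\label{2.8}
r_a(n)\leq n^{d/2-1+o(1)}.
\end{equation}

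\section{The Optimal Bound on Spectral Shift Functions}\label{s3}

In this section we work under the assumptions of \cite{HKNSV06}.

\begin{hypothesis}\label{h3.1}
Let $\mathcal A\in L^2_{\rm loc}(\R^d;\R^d)$. Let $W,V$ be real-valued, with $W_+,V_+\in L^1_{\rm loc}(\R^d)$ and $W_-,V_-$ in the Kato class. Assume $V=0$ outside $\B_{r_0}$, where $r_0\geq1$.
\end{hypothesis}

For open $U\subseteq\R^d$, let $H_U^{(0)}$ and $H_U$ be the Dirichlet realizations of $(-i\nabla-\mathcal A)^2+W$ and $(-i\nabla-\mathcal A)^2+W+V$, obtained by closing the forms on $C_0^\infty(U)$. Their spectral shift function, normalized to vanish near $-\infty$, is denoted by $\xi_U$. We fix $E\in\R$. All constants in this section depend only on $d,r_0,E,W_-,V_-$. After adding a constant to $W$ and increasing $E$, we may assume that all these operators are $\geq1$ and that $E\geq1$.

The next two lemmas are stated for $H_U$. They apply to $H_U^{(0)}$ on taking $V=0$. Let $\fh$ be the form of $H_{\R^d}$, with norm $\|u\|_\fh=\fh(u,u)^{1/2}$, and let $\cQ(U)$ be the form domain of $H_U$, its elements being extended by zero. By the diamagnetic inequality and the heat kernel bound for Kato potentials (cf.\ \cite{HS04}, \cite{Si82}), the kernel of $e^{-tH_U}$ is bounded by $Ct^{-d/2}$ for $t\leq1$. Therefore,
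\begin{equation}\label{3.1}
\tr\big(\chi_S\,\chi_{(-\infty,\Lambda]}(H_U)\,\chi_S\big)\leq C|S|\Lambda^{d/2},\qquad N(\Lambda;H_U)\leq C|U|\Lambda^{d/2},\quad\Lambda\geq1.
\end{equation}

Fix a bounded open set $\Omega$ and $\lambda\in[1,E]$, and put $\fq=\fh-\lambda$, $\fq(u)=\fq(u,u)$. If $u\in\cQ(\Omega)$ and $\zeta\in C_0^\infty(U)$ is real-valued, then $\zeta u\in\cQ(\Omega\cap U)$ and
\begin{equation}\label{3.2}
\fq(\zeta u)=\Re\fq(\zeta^2u,u)+\||\nabla\zeta|u\|^2.
\end{equation}
For a large integer $\ell$, we put $\rho=\ell^{1/2}$ and introduce the space of local solutions
\[
\cN=\{u\in\cQ(\Omega)\,|\,\fq(\phi,u)=0\text{ for all }\phi\in\cQ(\Omega\cap\B_\rho)\}.
\]

The first lemma iterates a Caccioppoli inequality over concentric balls, as is done in \cite{BL11}. The steps are combined through Gram determinants, a device from the dimension estimates for harmonic functions in \cite{CM98}, \cite{Li97}.

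\begin{lemma}\label{l3.2}
There are $C_1,\ell_0$ such that for $\ell\geq\ell_0$, every subspace of $\cN$ of dimension at least $C_1\ell^{d-1}$ contains some $u\neq0$ with
\begin{equation}\label{3.3}
\|u\|_{\B_{2r_0}}\leq\ell^{-\ell/10}\|u\|_{\B_\rho}.
\end{equation}
\end{lemma}
\begin{proof}
Let $r'=(1+\ell^{-1})r\leq\rho$. Decompose $\B_{r'}$ into dyadic Whitney cubes $Q$ (cf.\ \cite[Ch.\ VI]{St70}). Their sides $s_Q$ are comparable to their distances from $\partial\B_{r'}$. The concentric open cubes $Q^*$ of side $9s_Q/8$ lie in $\B_{r'}$ and have bounded overlap. We keep only the cubes which meet $\B_r$. They satisfy $s_Q\geq cr/\ell$, and at most $C(r/s)^{d-1}$ of them have a given side $s$. Since $d\geq 2$, their number is at most $C\ell^{d-1}$.

Choose $\zeta_Q\in C_0^\infty(Q^*)$ equal to $1$ on $Q$, with $|\nabla\zeta_Q|\leq C/s_Q$. For $u\in\cN$, \eqref{3.2} gives $\fq(\zeta_Qu)\leq Cs_Q^{-2}\|u\|_{Q^*}^2$. Suppose that for each $Q$ the function $\zeta_Qu$ is orthogonal to the eigenfunctions of $H_{\Omega\cap Q^*}$ with eigenvalues $\leq E+Ms_Q^{-2}$. Then $\|u\|_Q^2\leq CM^{-1}\|u\|^2_{Q^*}$. Summing over $Q$, with $M=M(d)$ large, we obtain
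\begin{equation}\label{3.4}
\|u\|_{\B_r}^2\leq\tfrac14\|u\|_{\B_{r'}}^2.
\end{equation}
By \eqref{3.1}, the number of linear conditions imposed is at most $C\sum_Q(1+s_Q^d)\leq C(\ell^{d-1}+\rho^d)$. Thus \eqref{3.4} holds on a subspace of $\cN$ of codimension at most $k=\lceil C\ell^{d-1}\rceil$.

Suppose \eqref{3.3} fails for all nonzero $u$ in a subspace of $\cN$ of dimension $2k$. Let $G(r)$ be the Gram determinant in $L^2(\B_r)$ of a fixed basis of this subspace. Then $G(2r_0)\geq\ell^{-4k\ell/10}G(\rho)>0$. For $r\geq2r_0$, the eigenvalues of the form $\|\cdot\|^2_{\B_r}$ relative to $\|\cdot\|^2_{\B_{r'}}$ are at most $1$, and by \eqref{3.4} at least $k$ of them are at most $1/4$. Hence $G(r)\leq4^{-k}G(r')$. Between $2r_0$ and $\rho$ this can be applied $\lfloor\ell\ln(\rho/2r_0)\rfloor\geq\frac13\ell\ln\ell$ times, if $\ell$ is large. So $G(2r_0)\leq\ell^{-(\ln4)k\ell/3}G(\rho)$. This is a contradiction, because $(\ln4)/3>4/10$.
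\end{proof}

Next we compare $\Omega$ with $\Omega'=\Omega\setminus\overline{\B_{r_0}}$. Put
\[
\eta(\lambda)=N(\lambda;H_\Omega)-N(\lambda;H_{\Omega'})\geq0,\qquad
\Gamma(\lambda)=\big\|\chi_{\B_\rho}(H_\Omega-\lambda)^{-1}\chi_{\B_\rho}\big\|.
\]

\begin{lemma}\label{l3.3}
There is $C_2$ with the following property. Suppose $\ell\geq\ell_0$, and $\lambda\in[1,E]$ is not an eigenvalue of $H_\Omega$, $H_{\Omega'}$, or $H_{\Omega\cap\B_\rho}$. If $\eta(\lambda)\geq C_2\ell^{d-1}$, then $1+\Gamma(\lambda)\geq c\,\ell^{\ell/10}$.
\end{lemma}
\begin{proof}
The assumption on $\lambda$ yields two $\fq$-orthogonal decompositions,
\[
\cQ(\Omega)=\cQ(\Omega')\dotplus\mathcal S=\cQ(\Omega\cap\B_\rho)\dotplus\cN,
\]
where $\mathcal S$ is the $\fq$-orthogonal complement of $\cQ(\Omega')$. Negative indices add under such a decomposition, so $\fq$ is negative definite on a subspace of $\mathcal S$ of dimension $\eta(\lambda)$. Write its elements as $u=u_1+u_2$ according to the second decomposition. We require $u_1$ to be orthogonal to the eigenfunctions of $H_{\Omega\cap\B_\rho}$ with eigenvalues $\leq2E$, which imposes at most $C\rho^d\leq C\ell^{d-1}$ conditions. If $C_2$ is large, we can choose $u\neq0$ so that in addition $u_2$ satisfies \eqref{3.3}. Indeed, either $u\mapsto u_2$ has a kernel on the remaining subspace, or Lemma \ref{l3.2} applies to its range. With $\nu=\|u_1\|_\fh$ we then have
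\begin{equation}\label{3.5}
0>\fq(u)=\fq(u_1)+\fq(u_2)\geq\tfrac12\nu^2-|\fq(u_2)|.
\end{equation}

Fix $\zeta\in C_0^\infty(\B_{2r_0})$ equal to $1$ near $\overline{\B_{r_0}}$. For $w\in\cQ(\Omega)$ we have $(1-\zeta)w\in\cQ(\Omega')$ and $\zeta w\in\cQ(\Omega\cap\B_\rho)$. Hence $\fq(w,u)=\fq(\zeta w,u)=\fq(\zeta w,u_1)$. If $\fq(\phi,w)=(\phi,f)$ for some $f\in L^2$ and all $\phi\in\cQ(\Omega\cap\B_\rho)$, then \eqref{3.2} gives
\begin{equation}\label{3.6}
|\fq(w,u)|\leq E\nu\|\zeta w\|_\fh\leq C\nu\big(\|w\|_{\B_{2r_0}}+\|f\|\big).
\end{equation}
First take $f=\chi_{\B_\rho}u$ and $w=(H_\Omega-\lambda)^{-1}f$. Then $\fq(w,u)=\|u\|^2_{\B_\rho}$, and so $\|u\|_{\B_\rho}\leq C\nu(1+\Gamma(\lambda))$. Since $\|u_1\|\leq\nu$, the same bound holds for $\|u_2\|_{\B_\rho}$. Next take $f=0$ and $w=u_2$. By \eqref{3.6} and \eqref{3.3},
\[
|\fq(u_2)|=|\fq(u_2,u)|\leq C\nu^2\ell^{-\ell/10}(1+\Gamma(\lambda)).
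\]
Together with \eqref{3.5}, this proves the lemma.
\end{proof}

We can now prove our first principal result.

\begin{theorem}\label{t3.4}
Assume Hypothesis \ref{h3.1} and let $E\in\R$. There are $c,C>0$, depending only on $d,r_0,E,W_-,V_-$, such that
\begin{equation}\label{3.7}
\int_{-\infty}^E\big[\exp\big(c|\xi_\Omega(\lambda)|^{1/(d-1)}\ln(1+|\xi_\Omega(\lambda)|)\big)-1\big]d\lambda\leq C
\end{equation}
for every bounded open set $\Omega\subset\R^d$, and also for $\Omega=\R^d$.
\end{theorem}
\begin{proof}
Let $\Omega$ be bounded, and let $\lambda_i,\phi_i$ be the eigenvalues and orthonormal eigenfunctions of $H_\Omega$. Put $c_i=(\chi_{\B_\rho}\phi_i,\cdot\,)\chi_{\B_\rho}\phi_i$. In terms of the Hilbert--Schmidt norm,
\[
\Gamma(\lambda)\leq1+\Big\|\sum_{\lambda_i\leq2E}\frac{c_i}{\lambda_i-\lambda}\Big\|_{\rm HS},\quad\lambda\leq E,
\]
and $\sum_{\lambda_i\leq2E}\|c_i\|_{\rm HS}\leq C\rho^d$ by \eqref{3.1}. Lemmas \ref{l2.1} and \ref{l3.3} give, for large $\ell$,
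\[
\big|\{\lambda\leq E\,|\,\eta(\lambda)\geq C_2\ell^{d-1}\}\big|\leq C\ell^{d/2}\ell^{-\ell/10}.
\]
The same holds for the function $\eta^{(0)}$ associated with $H^{(0)}$. Since $H_{\Omega'}=H^{(0)}_{\Omega'}$, we have $\xi_\Omega=\eta^{(0)}-\eta$. Consequently,
\begin{equation}\label{3.8}
\big|\{\lambda\leq E\,|\,|\xi_\Omega(\lambda)|\geq k\}\big|\leq C\exp\big(-ck^{1/(d-1)}\ln k\big),\quad k\in\N,
\end{equation}
which implies \eqref{3.7} with a smaller $c$.

For $\Omega=\R^d$ we use \cite[Theorem 1 and its proof]{HKNSV06}. It is shown there that the semigroup differences for $\B_R$, extended by zero, converge in norm as $R\to\infty$ to that for $\R^d$, and that their singular values have a common summable majorant. By scaling this holds at every time $t>0$. The convergence therefore takes place in trace norm. Thus $\int e^{-t\lambda}\xi_{\B_R}d\lambda\to\int e^{-t\lambda}\xi_{\R^d}d\lambda$ for all $t>0$, while $\int e^{-\lambda}|\xi_{\B_R}|d\lambda$ stays bounded. By the Weierstrass theorem $\xi_{\B_R}\to\xi_{\R^d}$ vaguely, and by \eqref{3.8} also weakly in $L^1([1,E])$. The integrand in \eqref{3.7} differs from a convex function of $\xi_\Omega$ by a bounded amount, so the bound passes to the weak limit.
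\end{proof}

Put $\cL_j=\ln j/\ln\ln j$. The Borel--Cantelli lemma and \eqref{3.8} give the following pointwise bound.

\begin{corollary}\label{c3.5}
Assume Hypothesis \ref{h3.1}, and let $\Omega_j$, $j\in\N$, be arbitrary bounded open sets. Then $\xi_{\Omega_j}(\lambda)=O(\cL_j^{d-1})$ as $j\to\infty$, for a.e.\ $\lambda\in\R$.
\end{corollary}

\begin{remark}\label{r3.6}
Under Hypothesis \ref{h2.2}, the bound \eqref{3.8} also holds for Neumann and periodic cubes, uniformly in large $R$. The method of images gives \eqref{3.1} for these operators. If $\rho\leq R$, the proofs above apply with $\cQ(\Omega')$ the subspace of the form domain whose elements vanish on $\B_{r_0}$. If $\rho>R$, then $\eta\leq CR^d\leq C\ell^{d-1}$ on $[1,E]$, and it suffices to enlarge $C_2$.
\end{remark}

\section{Almost Everywhere Growth of Spectral Shift Functions}\label{s4}

Throughout this section we assume Hypothesis \ref{h2.2} with $V\geq0$, $V\neq0$. For $f\in L^2(\R^d)$ put $f_\sigma(p)=(ve_{p,\sigma},f)$. Then \eqref{2.5} reads
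\begin{equation}\label{4.1}
(f,K_R(\lambda)f)=\pi^{-d}h^{d-2}\sum_\sigma\sum_{m\equiv a(\sigma)}\frac{|f_\sigma(hm)|^2}{|m|^2-y}.
\end{equation}
Only the parities in $\Sigma_n=\{\sigma\,|\,|a(\sigma)|\equiv n\ (\mathrm{mod}\ 4)\}$ contribute to the shell $|m|^2=n$. Let $b=\max_n\#\Sigma_n$. Since $\sum_{k\equiv n\,(4)}\binom dk=2^{d-2}+2^{d/2-1}\cos(\pi(d-2n)/4)$, we have
\begin{equation}\label{4.2}
b=\begin{cases}2^{d-2}+2^{\lfloor d/2\rfloor-1}&\text{(Dirichlet or Neumann)},\\ 2^d&\text{(periodic)}.\end{cases}
\end{equation}

A polynomial has parity $\sigma$ if it contains only monomials $p^\alpha$ with $\alpha\equiv\sigma$. We write $P_\sigma$ for the part of $P$ of parity $\sigma$, and $\|P\|_\infty=\sup_\Sp|P|$. The harmonic polynomials of parity $\sigma$ and degree $\leq\ell$ form a space of dimension
\begin{equation}\label{4.3}
D_\sigma(\ell)=\binom{\lfloor(\ell-|\sigma|)/2\rfloor+d-1}{d-1}\sim\frac{(\ell/2)^{d-1}}{(d-1)!},\quad \ell\geq d,\ \ell\to\infty.
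\end{equation}
Every polynomial of that parity and degree agrees with one of them on a given sphere about $0$. We also note that for fixed $\kappa>0$,
\begin{equation}\label{4.4}
\ell=\kappa\cL_j+O(1)\ \text{ implies }\ \ell!=j^{\kappa+o(1)}\ \text{ and }\ C^\ell=j^{o(1)}.
\end{equation}

\begin{lemma}\label{l4.1}
Let $\cI\subset(0,\infty)$ be a compact interval. There is $C$ with the following property. For $\lambda\in\cI$ and integers $1\leq\ell\leq k$, there is a linear map $P\mapsto f$ from the harmonic polynomials of degree $\leq\ell$ into $L^2(\R^d)$ such that, for all $\sigma$,
\[
\|f\|\leq C^k\ell!\,\|P\|_\infty,\qquad
\sup_{\omega\in\Sp}\big|f_\sigma(\lambda^{1/2}\omega)-P_\sigma(\omega)\big|\leq C^k\frac{\ell!}{k!}\|P\|_\infty.
\]
\end{lemma}
\begin{proof}
For a polynomial $G$ of degree $\leq k$, let $[G]$ be the sum of the moduli of its coefficients. Then $[G]\leq C^k\sup_{\B_1}|G|$. The Remez-type inequality of \cite{BG73} states that $\sup_{\B_r}|G|\leq(4d|\B_r|/|S|)^k\sup_S|G|$ for measurable $S\subseteq\B_r$. Since $v\neq0$, Chebyshev's inequality shows that $|G|\leq C\|vG\|$ on a subset of $\supp V$ of measure at least $c$. Hence $[G]\leq C^k\|vG\|$.

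Write $P=\sum c_\alpha p^\alpha$. By the maximum principle, $[P]\leq C^\ell\|P\|_\infty$. With suitable signs $\epsilon_\alpha$,
\begin{equation}\label{4.5}
f_\sigma(p)=\sum_{\alpha\equiv\sigma}\epsilon_\alpha\frac{p^\alpha}{\alpha!}(vx^\alpha,f).
\end{equation}
Let $f$ be the element of the span of $\{vx^\alpha\}_{|\alpha|\leq k}$ with $(vx^\alpha,f)=\epsilon_\alpha\alpha!\,\lambda^{-|\alpha|/2}c_\alpha$ for $|\alpha|\leq k$. Writing $f=vG$, we get $\|f\|^2\leq[G]\,C^\ell\ell!\,\|P\|_\infty$, which gives the first bound. At $p=\lambda^{1/2}\omega$, the terms of \eqref{4.5} with $|\alpha|\leq k$ add up to $P_\sigma(\omega)$, and the others contribute at most $C^k\|f\|/k!$.
\end{proof}

Our second principal result is the following.

\begin{theorem}\label{t4.2}
Assume Hypothesis \ref{h2.2} with $V\geq0$, $V\neq0$, and let $b$ be given by \eqref{4.2}. Then, for a.e.\ $\lambda>0$,
\begin{equation}\label{4.6}
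\limsup_{j\to\infty}\frac{\xi_j(\lambda)}{\cL_j^{d-1}}=\lim_{N\to\infty}\frac{\max_{j\leq N}\xi_j(\lambda)}{\cL_N^{d-1}}=\gamma:=\frac{b}{4^{d-1}(d-1)!},
\end{equation}
where $j$ runs through the positive integers.
\end{theorem}
\begin{proof}
We discard the countably many eigenvalues of the operators $H_j$, $H_j^{(0)}$. By \eqref{2.3}, $\xi_j(\lambda)$ is then the maximal dimension of a subspace on which $I+K_j(\lambda)$ is negative definite. Fix a small $\eps>0$, and use \eqref{2.4} with $R=j$. Constants may depend on $\lambda$.

\emph{Upper bound.} By the Borel--Cantelli lemma, a.e.\ $\lambda$ satisfies $\dist(y,\Z)\geq j^{-1-\eps}$ for all large $j$. Let $n$ be an integer nearest to $y$, and put
\[
\ell_\sigma=\lceil(\tfrac12+\eps)\cL_j\rceil\ \text{ for }\sigma\in\Sigma_n,\qquad\ell_\sigma=\lceil\eps\cL_j\rceil\ \text{ for }\sigma\notin\Sigma_n.
\]
Let $\Pi$ be the orthogonal projection onto the space of those $f$ for which, for every $\sigma$, the Taylor polynomial of $f_\sigma$ of degree $\ell_\sigma$ vanishes on the sphere $|p|^2=\lambda$. This space has codimension at most $\sum_\sigma D_\sigma(\ell_\sigma)$. By \eqref{4.5}, $\|\Pi ve_{p,\sigma}\|\leq C^{\ell_\sigma}/\ell_\sigma!$ on that sphere. As $p\mapsto ve_{p,\sigma}$ is Lipschitz,
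\[
\|\Pi ve_{p,\sigma}\|\leq C^{\ell_\sigma}/\ell_\sigma!+C(\lambda-|p|^2),\quad|p|^2\leq\lambda.
\]
Let $-K^-$ be the part of \eqref{2.5} with $|m|^2<y$. Then $K^-\geq0$, $K_j(\lambda)\geq-K^-$, and
\[
\tr(\Pi K^-\Pi)\leq C+\sum_\sigma\Big(\frac{C^{\ell_\sigma}}{\ell_\sigma!}\Big)^2\Big[h^{d-2}\sum_{k<y}\frac{r_{a(\sigma)}(k)}{y-k}\Big].
\]
By \eqref{2.8}, the square bracket is at most $j^{1+\eps+o(1)}$. For $\sigma\notin\Sigma_n$ it is at most $j^{o(1)}$, because then $r_{a(\sigma)}(n)=0$. So \eqref{4.4} gives $\tr(\Pi K^-\Pi)\leq C$. A subspace of the range of $\Pi$ on which $I+K_j(\lambda)<0$ has dimension at most this trace. Therefore $\xi_j(\lambda)\leq\sum_\sigma D_\sigma(\ell_\sigma)+C$. By \eqref{4.3}, letting $\eps\downarrow0$ along a sequence, we find that the upper limit in \eqref{4.6} is at most $\gamma$.

\emph{Lower bound.} Choose $\varrho\in\{0,1,2,3\}$ with $\#\Sigma_\varrho=b$, and let $\cM_X$ be the sets provided by Lemma \ref{lA.1}. We apply Lemma \ref{lA.2} with $\alpha=4\lambda/\pi^2$. For a.e.\ $\lambda$ and every large $X\in\{2^i\}_{i\in\N}$, it gives $j\asymp X^{1/2}$ and $n\in\cM_X$ such that
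\[
0<y-n<j^{-1+\eps}.
\]
Let $\ell=\lfloor(\frac12-\eps)\cL_j\rfloor$. Let $P=\sum_{\sigma\in\Sigma_\varrho}P_\sigma$ be harmonic of degree $\leq\ell$ with $\|P\|_\infty=1$, and let $f$ be given by Lemma \ref{l4.1} with $k=2\ell$. Uniformly in $P$, we have $\|f\|^2\leq j^{1-2\eps+o(1)}$ and $f_\sigma(\lambda^{1/2}\omega)=P_\sigma(\omega)+o(1)$. If $|m|^2=n$, then $hm$ is within $O(j^{-2})$ of $\lambda^{1/2}m/|m|$. Since $|\nabla f_\sigma|\leq C\|f\|$, it follows that $f_\sigma(hm)=P_\sigma(m/|m|)+o(1)$.

Some $\sigma\in\Sigma_\varrho$ has $\|P_\sigma\|_\infty\geq2^{-d}$. By Bernstein's inequality on great circles, $|P_\sigma|\geq2^{-d-1}$ on a spherical cap of radius $1/(2\ell)\geq1/\ln X$. By Lemma \ref{lA.1}, this cap contains $m/|m|$ for at least $j^{d-2-o(1)}$ vectors $m\equiv a(\sigma)$ with $|m|^2=n$. So the terms of \eqref{4.1} with $|m|^2<y$ add up to at most $-j^{1-\eps-o(1)}$.

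All other terms have $|m|^2-y\geq1/2$. By \eqref{2.8}, those with $|m|^2\leq2y$ contribute at most $j^{o(1)}\|f\|^2$, and the rest contribute at most $\lambda^{-1}\|V\|_\infty\|f\|^2$. Altogether,
\[
(f,(I+K_j(\lambda))f)\leq j^{1-2\eps+o(1)}-j^{1-\eps-o(1)}<0
\]
for large $X$. Hence $\xi_j(\lambda)\geq\sum_{\sigma\in\Sigma_\varrho}D_\sigma(\ell)\sim\gamma(1-2\eps)^{d-1}\cL_j^{d-1}$. For every large $N$, such a $j$ exists in $[cN,N]$. Letting $\eps\downarrow0$ along a sequence completes the proof.
\end{proof}

\begin{corollary}\label{c4.3}
Let $E>0$, and let $V$ and $\gamma$ be as in Theorem \ref{t4.2}, with Dirichlet boundary conditions. \\
$(i)$ If $c>[(d-1)\gamma^{1/(d-1)}]^{-1}$, then the integrals in \eqref{3.7} for $\mathcal A=0$, $W=0$, $\Omega=(-j,j)^d$, $j\in\N$, are unbounded. \\
$(ii)$ If $\alpha>1/(d-1)$, then no bound $s_k\big(e^{-H_j}-e^{-H_j^{(0)}}\big)\leq C\exp(-ck^\alpha)$ holds uniformly in $j$. In particular, \cite[Theorem 1]{HKNSV06} does not hold with the conjectured exponent $2/d$ when $d\geq3$.
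\end{corollary}
\begin{proof}
Suppose the integrals are bounded, and let $0<\gamma'<\gamma$. Then the set of $\lambda\leq E$ with $\xi_j(\lambda)\geq\gamma'\cL_j^{d-1}$ has measure at most $j^{-c(d-1)\gamma'^{1/(d-1)}+o(1)}$. This is summable for $\gamma'$ close to $\gamma$, contradicting \eqref{4.6}. A bound as in $(ii)$ would imply \eqref{1.3} uniformly in $j$ (see the proof of Theorem 2 in \cite{HKNSV06} and Remark ii) after that theorem), contradicting $(i)$.
\end{proof}

\section{Convergence in Distribution of Spectral Shift Functions}\label{s5}

We now assume Hypothesis \ref{h2.2} with no condition on the sign of $V$. Fix $\vartheta\in C_0^\infty((1/4,4))$ with $0\leq\vartheta\leq1$ and $\vartheta=1$ on $[1/2,2]$. For a continuous scalar or operator-valued function $Y$ on $\Sp$ and $y\in(0,\infty)\setminus\Z$, define
\begin{align}
Z_a(Y;y)&=2^dy^{1-d/2}\sum_{m\equiv a}\frac{\vartheta(|m|^2/y)Y(m/|m|)}{|m|^2-y}-\pv\int_{\R^d}\frac{\vartheta(|p|^2)Y(p/|p|)}{|p|^2-1}\,dp,\notag\\
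t_a(y)&=\frac2{\pi|\Sp|}Z_a(1;y),\qquad t(y)=(t_a(y))_{a\in\{0,1\}^d}.\label{5.1}
\end{align}
For spherical harmonics $Y$, these are variants of the zeta functions in L\"uscher's finite-volume quantization condition \cite{Lu91}. The real vector $t(y)$ does not depend on $V$. We put
\begin{equation}\label{5.2}
T(\lambda,t)=J+A(\lambda)+\sum_\sigma t_{a(\sigma)}B_\sigma(\lambda).
\end{equation}
In the periodic case this is $J+A(\lambda)+t_0B(\lambda)$.

Let $F$ be a smooth, compactly supported function on $\R^d$ with values in a Banach space. Then $[F(p)-\vartheta(|p|^2/\lambda)F(\lambda^{1/2}p/|p|)]/(|p|^2-\lambda)$ extends continuously in $(p,\lambda)$ across $|p|^2=\lambda$, so its Riemann sums converge. This says that as $h\downarrow0$,
\begin{equation}\label{5.3}
(2h)^d\sum_{m\equiv a}\frac{F(hm)}{h^2|m|^2-\lambda}=\pv\int\frac{F(p)\,dp}{|p|^2-\lambda}+\lambda^{d/2-1}Z_a\big(F(\lambda^{1/2}\,\cdot\,);y\big)+o(1),
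\end{equation}
locally uniformly in $\lambda>0$ with $y=\lambda/h^2\notin\Z$.

\begin{lemma}\label{l5.1}
There is a function $\cE\geq0$ on $(0,\infty)\setminus\Z$ such that
\begin{equation}\label{5.4}
|\{y\in[X,2X]\,|\,\cE(y)>\eps\}|=o(X)\ \text{ as $X\to\infty$, for every }\eps>0,
\end{equation}
and such that, as $R\to\infty$ and locally uniformly in $\lambda>0$ with $y\notin\Z$,
\begin{equation}\label{5.5}
\|J+K_R(\lambda)-T(\lambda,t(y))\|\leq C\cE(y)+o(1).
\end{equation}
\end{lemma}
\begin{proof}
Cut off \eqref{2.5} and \eqref{2.6} smoothly above a large energy $\Lambda$, apply \eqref{5.3}, and then let $\Lambda\to\infty$. This gives
\[
K_R(\lambda)=A(\lambda)+\lambda^{d/2-1}\sum_\sigma Z_{a(\sigma)}\big(F_\sigma(\lambda^{1/2}\,\cdot\,);y\big)+o(1).
\]
Let $Y_0=1,Y_1,Y_2,\dots$ be an orthogonal basis of spherical harmonics, ordered by degree, with $\|Y_k\|_\infty=1$. Since $F_\sigma$ is smooth, the coefficients of $F_\sigma(\lambda^{1/2}\,\cdot\,)$ in this basis have norms $O(k^{-4})$, locally uniformly in $\lambda$. By \eqref{2.7}, the term $k=0$ contributes $t_{a(\sigma)}(y)B_\sigma(\lambda)$. So \eqref{5.5} holds with
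\[
\cE=\sum_a\cE_a,\qquad\cE_a(y)=\big\|\big(k^{-2}Z_a(Y_k;y)\big)_{k\geq1}\big\|_{\ell^2}.
\]

For $k\geq1$ the integral in $Z_a(Y_k;y)$ vanishes. Put $c_n=(k^{-2}r_a(Y_k;n))_{k\geq1}\in\ell^2$, in the notation of Lemma \ref{lA.3}. That lemma and dominated convergence in $k$ show that $\sum_{n\leq8X}\|c_n\|=o(X^{d/2})$. For $y\in[X,2X]$ and $1\leq n\leq8X$ we have $\vartheta(n/y)/(n-y)=1/(n-y)+O(1/X)$. Thus
\[
\cE_a(y)\leq CX^{1-d/2}\Big\|\sum_{1\leq n\leq8X}\frac{c_n}{n-y}\Big\|+o(1),
\]
and \eqref{5.4} follows from Lemma \ref{l2.1}.
\end{proof}

Part $(i)$ of the next lemma uses the mechanism by which Herglotz functions with real boundary values produce Cauchy distributions, for which see Aizenman and Warzel \cite{AW15}. We write $\mathbf i=(i,\dots,i)\in\C^{2^d}$.

\begin{lemma}\label{l5.2}
The following limits hold as $X\to\infty$, in the weak-$*$ topology of $L^\infty((0,\infty);du)$. \\
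$(i)$ If $\Psi$ is bounded and continuous on $(\overline{\C_+})^{2^d}$ and analytic in the interior, then $\Psi(t(Xu))\to\Psi(\mathbf i)$. \\
$(ii)$ If $d\geq3$, there is a random vector $\tau$ such that $\Phi(t(Xu))\to\E\Phi(\tau)$ for all bounded continuous $\Phi$ on $\R^{2^d}$. With $\rho_{a,Q}$ as in Lemma \ref{lA.4} and $y$ uniformly distributed on $[0,Q]$, the law of $\tau$ is the limit, as $Q=N!\to\infty$, of the joint law of
\begin{equation}\label{5.6}
t_{a,Q}(y)=\frac1Q\sum_{k=1}^Q\rho_{a,Q}(k)\cot\frac{\pi(k-y)}Q,\quad a\in\{0,1\}^d.
\end{equation}
\end{lemma}
\begin{proof}
$(i)$ It suffices to test against $\chi_\cI$ for compact intervals $\cI\subset(0,\infty)$. Choose $0\leq F\in C_0^\infty(\R^d)$ with $F(p)=1$ for $|p|^2\in\cI$, and let $h=X^{-1/2}$. For $z\in\C_+$,
\[
g_{a,h}(z):=(2h)^d\sum_{m\equiv a}\frac{F(hm)}{h^2|m|^2-z}\longrightarrow g(z):=\int\frac{F(p)\,dp}{|p|^2-z}.
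\]
On $\cI$ we have $g(u+i0)=\alpha(u)+i\beta(u)$, with $\alpha$ real and continuous and $\beta(u)=\frac\pi2|\Sp|u^{d/2-1}$. By \eqref{5.3},
\begin{equation}\label{5.7}
g_{a,h}(u)=\alpha(u)+\beta(u)t_a(Xu)+o(1),\quad u\in\cI.
\end{equation}
In particular, by Lemma \ref{l2.1}, $|t(Xu)|\leq M$ outside a subset of $\cI$ of measure $O(1/M)$, uniformly in large $X$.

For $u_0\in\cI$, the functions
\[
G_h(z)=\Psi\Big(\big([g_{a,h}(z)-\alpha(u_0)]/\beta(u_0)\big)_a\Big)
\]
are analytic and uniformly bounded on $\C_+$, and they converge there pointwise. Since the Poisson kernels span a dense subspace of $L^1(\R)$, their boundary values converge weak-$*$. The limit is obtained by replacing $g_{a,h}(u)$ with $g(u+i0)$, so it is close to $\Psi(\mathbf i)$ when $u$ is close to $u_0$. By \eqref{5.7}, for such $u$ and large $X$, the value $G_h(u)$ is close to $\Psi(t(Xu))$ whenever $|t(Xu)|\leq M$. Now partition $\cI$ into short intervals and choose a point $u_0$ in each. Letting first $X\to\infty$, then the mesh tend to zero, and finally $M\to\infty$, we get $\int_\cI\Psi(t(Xu))du\to|\cI|\Psi(\mathbf i)$.

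$(ii)$ With $\tilde\vartheta(s)=s^{d/2-1}\vartheta(s)$ and $\rho_a$ as in Lemma \ref{lA.4}, definition \eqref{5.1} reads
\begin{equation}\label{5.8}
t_a(y)=\frac1\pi\sum_{n\geq1}\frac{\tilde\vartheta(n/y)\rho_a(n)}{n-y}-\frac1\pi\,\pv\int_0^\infty\frac{\tilde\vartheta(s)}{s-1}\,ds.
\end{equation}
If $\rho_a$ is replaced by $\rho_{a,Q}$, which is $Q$-periodic with mean $1$, the right-hand side becomes $t_{a,Q}(y)+o(1)$ as $y\to\infty$. To see this, split $\tilde\vartheta$ into $\chi_{[1/2,3/2]}$ and a remainder. The first part gives the partial fraction expansion of the cotangent, and the second gives a convergent Riemann sum.

For $y\in[X,2X]$, only $X/4\leq n\leq8X$ contribute to \eqref{5.8}, and for these $\tilde\vartheta(n/y)/(n-y)=1/(n-y)+O(1/X)$. Lemmas \ref{l2.1} and \ref{lA.4} therefore give, for every $\eps>0$,
\[
\lim_{Q=N!\to\infty}\limsup_{X\to\infty}\frac1X\big|\{y\in[X,2X]\,|\,|t_a(y)-t_{a,Q}(y)|>\eps\}\big|=0.
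\]
For $u$ uniformly distributed on $\cI$, the periodic vector $(t_{a,Q}(Xu))_a$ has a limit law which does not depend on $\cI$. By the last formula, these laws form a Cauchy sequence in the L\'evy--Prokhorov metric, and the law of $t(Xu)$ converges to their limit.
\end{proof}

We are ready for the third principal result. It covers both a fixed energy with a random volume and a random energy with a deterministic volume.

\begin{theorem}\label{t5.3}
Assume Hypothesis \ref{h2.2}. Let $(\lambda,r)$ be a random point in $(0,\infty)^2$ such that $\lambda r^2$ has an absolutely continuous law. Put $R=Lr$ and $y=4\lambda R^2/\pi^2$, and let $L\to\infty$. \\
$(i)$ With probability tending to one,
\begin{equation}\label{5.9}
\xi_R(\lambda)=\ind\Big(J+A(\lambda)+\sum_\sigma t_{a(\sigma)}(y)B_\sigma(\lambda)\Big).
\end{equation}
$(ii)$ For each $a$, the pair $(\lambda,t_a(y))$ converges in law to $(\lambda,\tau_a)$, where $\tau_a$ is independent of $\lambda$ and has the Cauchy density $[\pi(1+s^2)]^{-1}$. \\
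$(iii)$ For periodic boundary conditions, $(\lambda,\xi_R(\lambda))$ converges in law to
\[
\big(\lambda,\ind(J+A(\lambda)+\tau_0B(\lambda))\big).
\]
$(iv)$ For Dirichlet or Neumann boundary conditions and $d\geq3$, $(\lambda,\xi_R(\lambda))$ converges in law to $(\lambda,\ind(T(\lambda,\tau)))$, where $\tau$ is as in Lemma \ref{l5.2}\,$(ii)$ and independent of $\lambda$.
\end{theorem}
\begin{proof}
Write $y=L^2u$, where $u=4\lambda r^2/\pi^2$ has a density. Conditioning on $u$ and using Lemma \ref{l5.2}\,$(i)$, we get
\begin{equation}\label{5.10}
\E[\phi(\lambda)\Psi(t(y))]\to\E[\phi(\lambda)]\,\Psi(\mathbf i)
\end{equation}
for bounded Borel functions $\phi$. The choice $\Psi(t)=e^{ist_a}$, $s\geq0$, and complex conjugation prove $(ii)$. In the same way, Lemma \ref{l5.2}\,$(ii)$ shows for $d\geq3$ that $(\lambda,t(y))$ converges in law to $(\lambda,\tau)$, with $\tau$ independent of $\lambda$.

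By $(ii)$, the laws of $(\lambda,t(y))$ are tight as $L\to\infty$ for all $d\geq2$. Let $(\lambda,\tau)$ be any subsequential limit. We claim that $T(\lambda,\tau)$ is almost surely invertible. For $f\in L^2(\R^d)$ and $\eps>0$, put
\[
\Psi_\eps(\lambda,t)=-\big(f,(T(\lambda,t)+i\eps)^{-1}f\big).
\]
Since $B_\sigma\geq0$, this function is jointly continuous, bounded by $\|f\|^2/\eps$, and analytic in $t$ as required in Lemma \ref{l5.2}\,$(i)$. By \eqref{5.10}, $\E[\phi(\lambda)\Psi(\tau)]=\E[\phi(\lambda)]\Psi(\mathbf i)$ for continuous, and hence for Borel, bounded $\phi$. Approximating $\Psi_\eps$ by functions which are piecewise constant in $\lambda$, we obtain, for every compact interval $\cI\subset(0,\infty)$,
\[
\E[\chi_\cI(\lambda)\Psi_\eps(\lambda,\tau)]=\E[\chi_\cI(\lambda)\Psi_\eps(\lambda,\mathbf i)].
\]
By \eqref{2.1}, the right-hand side stays bounded as $\eps\downarrow0$. On the other hand, $\Im\Psi_\eps(\lambda,\tau)\geq\eps^{-1}\|\chi_{\{0\}}(T(\lambda,\tau))f\|^2$. So $f$ is almost surely orthogonal to the kernel of $T(\lambda,\tau)$. Letting $f$ run through an orthonormal basis proves the claim, because $T(\lambda,\tau)$ is a self-adjoint Fredholm operator.

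Along the subsequence, $\dist(0,\spec(T(\lambda,t(y))))$ thus converges in law to a strictly positive random variable. By \eqref{5.4}, the left-hand side of \eqref{5.5} tends to zero in probability. Now \eqref{2.2} and \eqref{2.3} give $(i)$ along the subsequence. Since every sequence $L\to\infty$ has such a subsequence, $(i)$ follows. Finally, $\ind(T(\cdot,\cdot))$ is locally constant wherever $T$ is invertible, so $(iii)$ and $(iv)$ follow from $(i)$ and the continuous mapping theorem.
\end{proof}

By \cite{Pu01}, the $\mu$-invariant of the pair $(-\Delta+V,-\Delta)$ is given by
\[
\mu(\theta;\lambda)=-\ind\big(J+A(\lambda)+\cot(\theta/2)B(\lambda)\big),\quad\theta\in(0,2\pi).
\]
It is nonincreasing in $\theta$, and its jump at $\theta$ is the multiplicity of $e^{i\theta}$ as an eigenvalue of the scattering matrix. The probabilities in \eqref{1.6} are thus the normalized lengths of the arcs into which these eigenvalues and the point $1$ divide the unit circle.

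\begin{corollary}\label{c5.4}
Assume Hypothesis \ref{h2.2} with periodic boundary conditions. Then \eqref{1.6} holds for every $\lambda>0$. Moreover, for $k\in\N$ and continuous $g$ with compact support in $(0,\infty)$,
\[
\lim_{R\to\infty}\int_0^\infty g(\lambda)\,\xi_R(\lambda)^k\,d\lambda=\int_0^\infty g(\lambda)\int_0^{2\pi}(-\mu(\theta;\lambda))^k\,\frac{d\theta}{2\pi}\,d\lambda.
\]
\end{corollary}
\begin{proof}
If $\theta$ is uniform on $(0,2\pi)$, then $\cot(\theta/2)$ has the Cauchy law. For \eqref{1.6}, apply Theorem \ref{t5.3}\,$(iii)$ with $\lambda$ fixed and $r$ uniform on $(0,1)$. For the moments, take $r=1$ and $\lambda$ uniform on an interval. Remark \ref{r3.6} supplies the uniform integrability.
\end{proof}

The unboundedness found in Theorem \ref{t4.2} cannot be avoided by choosing the lengths differently.

\begin{corollary}\label{c5.5}
Assume Hypothesis \ref{h2.2} with $V\geq0$, $V\neq0$. For every sequence $R_j\to\infty$, one has $\limsup_{j\to\infty}\xi_{R_j}(\lambda)=\infty$ for a.e.\ $\lambda>0$.
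\end{corollary}
\begin{proof}
Fix a compact interval $\cI\subset(0,\infty)$ and $\ell\in\N$. Apply Lemma \ref{l4.1}, with $k$ large, to polynomials $P$ of parity $0$ with $\|P\|_\infty=1$. With constants independent of $k$, $P$, and $\lambda\in\cI$,
\[
\|f\|^2\leq C^k,\quad(f,B_0(\lambda)f)\geq c,\quad(f,B_\sigma(\lambda)f)\leq C^k/(k!)^2\ \text{ for }\sigma\neq0.
\]
Hence there is $C_3>1$ such that $\ind(T(\lambda,t))\geq D_0(\ell)$ whenever $t_{a(0)}\leq-C_3^k$ and $\max_a|t_a|\leq k!$. Fix $k$ large, and let $\lambda$ be uniform on any subinterval of $\cI$. By Theorem \ref{t5.3}\,$(i)$ and $(ii)$, the lower limit of the probability that $\xi_{R_j}(\lambda)\geq D_0(\ell)$ is at least $\delta=cC_3^{-k}-C/k!>0$. So the set where this inequality holds for infinitely many $j$ has relative measure at least $\delta$ in every subinterval of $\cI$. By the Lebesgue density theorem it has full measure in $\cI$. Since $D_0(\ell)\to\infty$, the assertion follows.
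\end{proof}

\begin{remark}\label{r5.6}
For $d=2$ with Dirichlet or Neumann boundary conditions, \eqref{5.9} holds and each $t_a(y)$ is asymptotically Cauchy distributed, but we have not proved that their joint law converges. In this one case, our proof gives convergence in law of $\xi_R(\lambda)$ only along subsequences.
\end{remark}

\appendix
\section{Some Facts on Lattice Points on Spheres}\label{sA}

The first two lemmas are used in Section \ref{s4} and the last two in Section \ref{s5}.

\begin{lemma}\label{lA.1}
Let $\varrho\in\{0,1,2,3\}$, $\varrho\leq d$. For large $X$ there are sets $\cM_X\subseteq\N\cap[X,2X]$ with $\#\cM_X\geq X^{1-o(1)}$ and the following property. If $n\in\cM_X$ and $|a|\equiv\varrho\pmod4$, then every spherical cap of radius $1/\ln X$ contains $m/|m|$ for at least $X^{d/2-1-o(1)}$ vectors $m\equiv a$ with $|m|^2=n$, uniformly in $n$ and the cap.
\end{lemma}
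\begin{proof}
The number $r_a(n)$ depends on $a$ only through $|a|$. If $m_1,\dots,m_4$ are odd, then exactly one choice of the sign of $m_1$ makes their sum divisible by $4$. In that case the four numbers $\frac12(m_1\pm m_2\pm m_3\pm m_4)$ with an even number of minus signs are even, and they are the image of $(m_1,\dots,m_4)$ under an orthogonal map. So lowering $|a|$ by $4$ decreases $r_a(n)$ at most by a factor $2$. If $|a^*|$ is maximal subject to $|a^*|\equiv\varrho\pmod 4$, it follows that $r_a\geq2^{-d}r_{a^*}$ for all $a$ under consideration.

The matrix
\[
U_k=\frac1{4^k+1}\begin{pmatrix}4^k-1&-2^{k+1}\\2^{k+1}&4^k-1\end{pmatrix},\quad k\in\N,
\]
is the rotation by $\theta_k=2\arctan(2^{-k})$. Let $s=\lceil2\ln\ln X\rceil$. Since $7\theta_1>2\pi$ and $\theta_k\leq2\theta_{k+1}$, the greedy algorithm approximates any plane rotation, within the angle $\theta_s$, by some $U_1^{e_1}\cdots U_s^{e_s}$ with $0\leq e_1\leq6$ and $e_2,\dots,e_s\in\{0,1\}$. Any unit vector can be carried to any other by $2d-2$ rotations in a fixed sequence of coordinate planes. We obtain a family $\mathcal U$ of at most $e^{Cs}=X^{o(1)}$ rotations such that any unit vector is mapped into any given cap of radius $1/\ln X$ by some $U\in\mathcal U$. Moreover, with
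\[
q=\Big(5^5\prod_{k=1}^s(4^k+1)\Big)^{2d-2}\leq e^{Cs^2}=X^{o(1)},
\]
each $qU$ is an integer matrix congruent to the identity modulo $2$.

Put $X'=X/q^2$. Counting lattice points gives $\sum_{X'\leq n'\leq2X'}r_{a^*}(n')\geq cX'^{d/2}$. By \eqref{2.8}, at least $X^{1-o(1)}$ of these $n'$ satisfy $r_{a^*}(n')\geq(c/3)X'^{d/2-1}$. Let $\cM_X$ consist of the corresponding numbers $n=q^2n'$. Given a cap, the pigeonhole principle yields a single $U\in\mathcal U$ which maps the directions of at least $r_a(n')/\#\mathcal U$ vectors $m'\equiv a$, $|m'|^2=n'$, into it. The vectors $m=qUm'$ are as required.
\end{proof}

In the next proof we use Dirichlet polynomials, as in \cite{Bo16}, and gain a power by splitting off a short factor, as in \cite{MR16}.

\begin{lemma}\label{lA.2}
Let $\cM_X\subseteq\N\cap[X,2X]$ satisfy $\#\cM_X\geq X^{1-o(1)}$, and let $0<\eps<1$. For a.e.\ $\alpha>0$ there is $K$ such that, for all large $X\in\{2^i\}_{i\in\N}$, there are $n\in\cM_X$ and an integer $j\in[X^{1/2}/K,2KX^{1/2}]$ with $0<\alpha j^2-n<j^{-1+\eps}$.
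\end{lemma}
\begin{proof}
Put $M=X^{\eps/3}$, $L=X^{1/2}/M$, $\delta=(XL)^{-1}$, and
\[
\phi(s)=\frac1{\delta L\,\#\cM_X}\sum_{n\in\cM_X}\sum_{L<l\leq2L}\chi_{(0,\delta)}\big(s-\ln(n/X)+2\ln(l/L)\big).
\]
Then $\supp\phi\subseteq[-2,2]$ and $\int\phi\to1$. Two terms of this sum overlap only if $e=nl'^2-n'l^2$ satisfies $|e|\leq16L$. Fix $l,l'$ with greatest common divisor $g$. Since $g^2$ divides $e$, there are $O(1+L/g^2)$ choices of $e$. Each of them determines $n$ modulo $(l/g)^2$, which leaves $O(Xg^2/L^2)$ pairs $(n,n')$. As $\sum_{l,l'}g^2=O(L^3)$, there are $O(XL)$ overlapping pairs of terms in all. Hence
\begin{equation}\label{A.1}
\|\phi\|^2\leq C(X/\#\cM_X)^2=X^{o(1)}.
\end{equation}

Fix an integer $K\geq3$. Let $\nu_M$ be the measure with masses $1/k$ at the points $-2\ln(k/M)$, $M/K<k\leq KM$. Let $\nu$ be one half of Lebesgue measure on $[-2\ln K,2\ln K]$. We claim that for some $\kappa>0$,
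\begin{equation}\label{A.2}
|\widehat\nu_M(t)-\widehat\nu(t)|\leq CM^{-\kappa},\quad|t|\leq X^4.
\end{equation}
For $|t|\leq M^{1/2}$, comparing the sum with the integral gives the bound $C(1+|t|)/M$. For $M^{1/2}\leq|t|\leq X^4=M^{12/\eps}$ we have $|\widehat\nu(t)|\leq1/|t|$. In this range, van der Corput's derivative tests \cite[Ch.\ V]{Ti86} give $|\sum k^{2it}|\leq CM^{1-\kappa}$ for sums over subintervals of $[M/K,KM]$. (Use the derivative of order $p\geq2$, where $M^{p-3/2}\leq|t|\leq M^{p-1/2}$.) Partial summation completes the proof of \eqref{A.2}.

Since $|\widehat\phi(t)|\leq C/(\delta|t|)$, Plancherel's theorem, \eqref{A.1}, and \eqref{A.2} give
\[
\|\phi*\nu_M-\phi*\nu\|^2\leq M^{-2\kappa}X^{o(1)}+C\delta^{-2}X^{-4}\leq CX^{-c}.
\]
On the interval $|s|\leq2\ln K-2$ we have $\phi*\nu=\frac12\int\phi\geq\frac13$. So $\phi*\nu_M$ vanishes only on a subset of this interval of measure $O(X^{-c})$. By the Borel--Cantelli lemma, for a.e.\ $s=\ln\alpha$ in the interval, $(\phi*\nu_M)(s)>0$ for all large dyadic $X$. This means that $0<\ln(\alpha j^2/n)<\delta$ for some $n\in\cM_X$ and $j=kl$. Then $0<\alpha j^2-n<4/L<j^{-1+\eps}$ for large $X$. Since $K$ was arbitrary, the lemma follows.
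\end{proof}

The next lemma expresses equidistribution on average. Its two-dimensional case goes back to K\'atai and K\"ornyei \cite{KK76} and Erd\H os and Hall \cite{EH99}.

\begin{lemma}\label{lA.3}
Let $Y$ be a spherical harmonic of positive degree, and put $r_a(Y;n)=\sum_{m\equiv a,\,|m|^2=n}Y(m/|m|)$. Then $\sum_{1\leq n\leq X}|r_a(Y;n)|=o(X^{d/2})$.
\end{lemma}
\begin{proof}
First let $d=2$ and $Y=e^{ik\theta}$, $k\neq0$, and identify $\Z^2$ with $\Z[i]$. Write a prime $p\equiv1\pmod4$ as $\varpi\overline\varpi$ with $\varpi\equiv1\pmod2$, and let $\theta_p=\arg\varpi$. If $p$ divides $n$ exactly once, written $p\,\|\,n$, then each $m$ of norm $n$ is divisible by exactly one of $\varpi,\overline\varpi$. Hence $r_a(Y;n)=2\cos(k\theta_p)\,r_a(Y;n/p)$ and $r_a(n)=2r_a(n/p)$.

By Hecke's theorem \cite{He20} on the angular equidistribution of Gaussian primes, $\sum1/p$ diverges over the primes with $|\sin(4k\theta_p)|\geq1/2$. These primes satisfy $|\cos(k\theta_p)|\leq1-c$. For a finite set $\mathcal P$ of them,
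\[
|r_a(Y;n)|\leq r_a(n)\prod_{p\in\mathcal P,\ p\|n}(1-c).
\]
The set of $m\in\Z[i]$ with $p\,\|\,|m|^2$ has density $2p^{-1}(1-p^{-1})^2\geq1/p$, and these sets are independent by the Chinese remainder theorem. Therefore
\[
\limsup_{X\to\infty}\frac1X\sum_{n\leq X}|r_a(Y;n)|\leq\pi\prod_{p\in\mathcal P}(1-c/p),
\]
which can be made arbitrarily small.

For $d\geq3$, $Y$ is a constant multiple of $\sum_{i<j}(x_i\partial_j-x_j\partial_i)^2Y$. So it is a finite sum of spherical harmonics $Y'$, each of which is multiplied by $e^{ik\theta}$, for some $k\neq0$, under rotation by $\theta$ in some coordinate plane. If this is the $(x_1,x_2)$-plane, say, then $Y'(m/|m|)$ equals $e^{ik\arg(m_1+im_2)}$ times a bounded function of $(m_1^2+m_2^2,m_3,\dots,m_d)$. It remains to apply the two-dimensional result for each of the $O(X^{d/2-1})$ values of $(m_3,\dots,m_d)$.
\end{proof}

Finally, let $\rho_a(n)=2^{d+1}|\Sp|^{-1}n^{1-d/2}r_a(n)$. For $Q\in\N$, let $\rho_{a,Q}(n)$ be $Q$ times the relative density, in $a+2\Z^d$, of the vectors $m$ with $|m|^2\equiv n\pmod Q$.

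\begin{lemma}\label{lA.4}
If $d\geq3$, then
\[
\lim_{Q=N!\to\infty}\limsup_{X\to\infty}\frac1X\sum_{X/4\leq n\leq8X}|\rho_a(n)-\rho_{a,Q}(n)|=0.
\]
\end{lemma}
\begin{proof}
Let $0\leq\phi\in C_0^\infty((0,\infty))$ equal $1$ on $[1/4,8]$, and put $\mathfrak S_Q=Q^{-1}\sum_{k=1}^Q\rho_{a,Q}(k)^2$. Counting lattice points in residue classes gives
\[
\frac1X\sum_n\phi(n/X)\rho_a(n)\rho_{a,Q}(n)\to\mathfrak S_Q\int\phi,\qquad
\frac1X\sum_n\phi(n/X)\rho_{a,Q}(n)^2\to\mathfrak S_Q\int\phi.
\]
The corresponding sum with $\rho_a(n)^2$ is a smoothly weighted count of the zeros of $|m|^2-|m'|^2$ with $m,m'\equiv a$.

We use the Hardy--Littlewood formula in the form of \cite[Theorem 5]{HB96}. For a nonsingular integral quadratic form $G$ in $k\geq5$ variables and $w\in C_0^\infty(\R^k\setminus\{0\})$, it states that
\[
\lim_{P\to\infty}P^{2-k}\sum_{x\in\Z^k,\ G(x)=0}w(x/P)=\mathfrak S(G)\int w(x)\delta(G(x))\,dx.
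\]
Here $\mathfrak S(G)$ is the product of the local densities, that is, the limit as $Q=N!\to\infty$ of $Q$ times the density of solutions of $G\equiv0\pmod Q$. Parity conditions can be included by inclusion--exclusion, since requiring a variable to be even only changes the form. In our case $k=2d\geq6$, and we take $w(p,p')=|p|^{4-2d}\phi(|p|^2)$ on the cone $|p|=|p'|$. The integral equals $(|\Sp|/2)^2\int\phi$, and the singular series equals $2^{-2d}\mathfrak S$, where $\mathfrak S=\lim_Q\mathfrak S_Q$. Thus $X^{-1}\sum_n\phi(n/X)\rho_a(n)^2\to\mathfrak S\int\phi$, and
\[
\frac1X\sum_n\phi(n/X)\big(\rho_a(n)-\rho_{a,Q}(n)\big)^2\to(\mathfrak S-\mathfrak S_Q)\int\phi.
\]
The lemma follows by the Cauchy--Schwarz inequality.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW15} M.\ Aizenman and S.\ Warzel, {\it On the ubiquity of the Cauchy distribution in spectral problems}, Probab.\ Theory Related Fields {\bf 163}, 61--87 (2015).
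\bibitem{BL11} I.\ Babu\v ska and R.\ Lipton, {\it Optimal local approximation spaces for generalized finite element methods with application to multiscale problems}, Multiscale Model.\ Simul.\ {\bf 9}, 373--406 (2011).
\bibitem{BM12} V.\ Borovyk and K.\ A.\ Makarov, {\it On the weak and ergodic limit of the spectral shift function}, Lett.\ Math.\ Phys.\ {\bf 100}, 1--15 (2012).
\bibitem{Bo16} J.\ Bourgain, {\it A quantitative Oppenheim theorem for generic diagonal quadratic forms}, Israel J.\ Math.\ {\bf 215}, 503--512 (2016).
\bibitem{BG73} Yu.\ A.\ Brudnyi and M.\ I.\ Ganzburg, {\it On an extremal problem for polynomials in $n$ variables}, Math.\ USSR Izv.\ {\bf 7}, 345--356 (1973).
\bibitem{CM98} T.\ H.\ Colding and W.\ P.\ Minicozzi II, {\it Weyl type bounds for harmonic functions}, Invent.\ Math.\ {\bf 131}, 257--298 (1998).
\bibitem{CINP22} C.\ Connard, B.\ Ingimarson, R.\ Nichols, and A.\ Paul, {\it Weak convergence of spectral shift functions revisited}, arXiv:2211.14970.
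\bibitem{EH99} P.\ Erd\H os and R.\ R.\ Hall, {\it On the angular distribution of Gaussian integers with fixed norm}, Discrete Math.\ {\bf 200}, 87--94 (1999).
\bibitem{GKMO16} M.\ Gebert, H.\ K\"uttler, P.\ M\"uller, and P.\ Otte, {\it The exponent in the orthogonality catastrophe for Fermi gases}, J.\ Spectr.\ Theory {\bf 6}, 643--683 (2016).
\bibitem{GKS95} R.\ Geisler, V.\ Kostrykin, and R.\ Schrader, {\it Concavity properties of Krein's spectral shift function}, Rev.\ Math.\ Phys.\ {\bf 7}, 161--181 (1995).
\bibitem{GM00} F.\ Gesztesy and K.\ A.\ Makarov, {\it The $\Xi$ operator and its relation to Krein's spectral shift function}, J.\ Anal.\ Math.\ {\bf 81}, 139--183 (2000).
\bibitem{GN12a} F.\ Gesztesy and R.\ Nichols, {\it Weak convergence of spectral shift functions for one-dimensional Schr\"odinger operators}, Math.\ Nachr.\ {\bf 285}, 1799--1838 (2012).
\bibitem{GN12b} F.\ Gesztesy and R.\ Nichols, {\it An abstract approach to weak convergence of spectral shift functions and applications to multi-dimensional Schr\"odinger operators}, J.\ Spectr.\ Theory {\bf 2}, 225--266 (2012).
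\bibitem{HB96} D.\ R.\ Heath-Brown, {\it A new form of the circle method, and its application to quadratic forms}, J.\ Reine Angew.\ Math.\ {\bf 481}, 149--206 (1996).
\bibitem{He20} E.\ Hecke, {\it Eine neue Art von Zetafunktionen und ihre Beziehungen zur Verteilung der Primzahlen II}, Math.\ Z.\ {\bf 6}, 11--51 (1920).
\bibitem{HM10} P.\ D.\ Hislop and P.\ M\"uller, {\it The spectral shift function for compactly supported perturbations of Schr\"odinger operators on large bounded domains}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 138}, 2141--2150 (2010).
\bibitem{HKNSV06} D.\ Hundertmark, R.\ Killip, S.\ Nakamura, P.\ Stollmann, and I.\ Veseli\'c, {\it Bounds on the spectral shift function and the density of states}, Commun.\ Math.\ Phys.\ {\bf 262}, 489--503 (2006); arXiv:math-ph/0412078.
\bibitem{HS04} D.\ Hundertmark and B.\ Simon, {\it A diamagnetic inequality for semigroup differences}, J.\ Reine Angew.\ Math.\ {\bf 571}, 107--130 (2004).
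\bibitem{KK76} I.\ K\'atai and I.\ K\"ornyei, {\it On the distribution of lattice points on circles}, Ann.\ Univ.\ Sci.\ Budapest.\ Sect.\ Math.\ {\bf 19}, 87--91 (1976).
\bibitem{Ki87} W.\ Kirsch, {\it Small perturbations and the eigenvalues of the Laplacian on large bounded domains}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 101}, 509--512 (1987).
\bibitem{Ki89} W.\ Kirsch, {\it The stability of the density of states of Schr\"odinger operator under very small perturbations}, Integral Equations Operator Theory {\bf 12}, 383--391 (1989).
\bibitem{Li97} P.\ Li, {\it Harmonic sections of polynomial growth}, Math.\ Res.\ Lett.\ {\bf 4}, 35--44 (1997).
\bibitem{Lo46} L.\ H.\ Loomis, {\it A note on the Hilbert transform}, Bull.\ Amer.\ Math.\ Soc.\ {\bf 52}, 1082--1086 (1946).
\bibitem{Lu91} M.\ L\"uscher, {\it Two-particle states on a torus and their relation to the scattering matrix}, Nuclear Phys.\ B {\bf 354}, 531--578 (1991).
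\bibitem{MR16} K.\ Matom\"aki and M.\ Radziwi\l\l, {\it Multiplicative functions in short intervals}, Ann.\ of Math.\ {\bf 183}, 1015--1056 (2016).
\bibitem{Pu98} A.\ Pushnitski, {\it A representation for the spectral shift function in the case of perturbations of fixed sign}, St.\ Petersburg Math.\ J.\ {\bf 9}, 1181--1194 (1998).
\bibitem{Pu01} A.\ Pushnitski, {\it The spectral shift function and the invariance principle}, J.\ Funct.\ Anal.\ {\bf 183}, 269--320 (2001).
\bibitem{Pu09} A.\ Pushnitski, {\it Operator theoretic methods for the eigenvalue counting function in spectral gaps}, Ann.\ Henri Poincar\'e {\bf 10}, 793--822 (2009).
\bibitem{RW02} G.\ D.\ Raikov and S.\ Warzel, {\it Quasi-classical versus non-classical spectral asymptotics for magnetic Schr\"odinger operators with decreasing electric potentials}, Rev.\ Math.\ Phys.\ {\bf 14}, 1051--1072 (2002).
\bibitem{Si82} B.\ Simon, {\it Schr\"odinger semigroups}, Bull.\ Amer.\ Math.\ Soc.\ {\bf 7}, 447--526 (1982).
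\bibitem{St70} E.\ M.\ Stein, {\it Singular Integrals and Differentiability Properties of Functions}, Princeton Univ.\ Press, 1970.
\bibitem{Ti86} E.\ C.\ Titchmarsh, {\it The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford Univ.\ Press, 1986.
\bibitem{Ya10} D.\ R.\ Yafaev, {\it Mathematical Scattering Theory. Analytic Theory}, Amer.\ Math.\ Soc., 2010.
\end{thebibliography}

\end{document}
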